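\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ceo}{C_{\mathrm{eo}}}
\newcommand{\Ced}{C_{\mathrm{ed}}}
\newcommand{\RDG}{R_{\mathrm{DG}}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Tight Asymptotics for the Erasures-Only Capacity of the Binary Deletion Channel via Two-Valued Run-Length Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplest decoder for the binary deletion channel looks for the only codeword that contains the received word as a subsequence. It never outputs a wrong message, and its best rate is the erasures-only, or zero-undetected-error, capacity. As the deletion probability $d$ tends to one, this capacity was known to lie between the bound of Diggavi and Grossglauser, which is $O((1-d)^4)$, and the Shannon capacity, which has order $1-d$. We show that it equals $(1+o(1))(1-d)^2$ nats per channel use.
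First, a converse must cover arbitrary codebooks; we encode every deletion pattern by a short label that names a word lying between the output and the input, and obtain a closed-form strong converse for every $d$.
Second, Markov inputs fall far short of this bound; we show that it is approached by inputs with two widely separated run lengths.
Third, we attain the same asymptotic rate with explicit codes that are decoded in quadratic time.
The asymptotic formula also holds for minimum edit distance decoding, which is strictly suboptimal for every $d\ge0.92$. Over three or more symbols, the erasures-only capacity is linear in $1-d$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{D}{eletion} channels remove symbols from a transmitted word and give no indication of where they did so. They are the basic model for loss of synchronization~\cite{Mit09,CR21}. The binary deletion channel deletes each bit independently with probability $d$, and we write $p=1-d$ for the survival probability. Its Shannon capacity $C(d)$ obeys a coding theorem~\cite{Dob67} but is not known for any $0<d<1$.

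The received word is always a subsequence of the transmitted one. The \emph{subsequence decoder} uses this fact alone: it outputs the codeword that contains the received word if there is exactly one, and declares an erasure otherwise. It is the best decoder that never makes an undetected error, so its largest achievable rate is the erasures-only capacity $\Ceo(d)$. The codewords that contain the received word are also the codewords nearest to it in edit distance. If $\Ced(d)$ denotes the largest rate of minimum edit distance decoding, then
\begin{equation}
\label{eq:order}
\Ceo(d)\le\Ced(d)\le C(d).
\end{equation}
On the binary erasure channel the three analogous quantities coincide.

Gallager~\cite{Gal61} and Zigangirov~\cite{Zig69} obtained the first lower bound on $C(d)$, which is positive for $d<1/2$. Diggavi and Grossglauser~\cite{DG06} recovered it with the subsequence decoder and improved it by drawing codewords from a first-order Markov chain. To our knowledge, theirs is the best published lower bound on $\Ceo(d)$ at large $d$. It is at most $7p^4$ nats for $d\ge0.9$ (Proposition~\ref{prop:dg}). Drinea and Mitzenmacher~\cite{DM06,DM07} passed to decoders based on typical run statistics and to general run-length laws. This led to $C(d)\ge0.1185p$ bits~\cite{MD06}, which Rubinstein and Con~\cite{RC23} raised to $0.1221p$ bits. These decoders can make undetected errors, and the question of how much the subsequence decoder could achieve with a better code remained open. Jeong and Pernice~\cite{JP26} recently showed that even uniformly random codes have positive rate for all $d<1$, although the subsequence decoder fails on them once $d>1/2$.

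The erasures-only capacity goes back to Forney~\cite{For68}. Csisz\'ar and Narayan~\cite{CN95} treated it as a mismatch capacity. Ahlswede, Cai, and Zhang~\cite{ACZ96} and Bunte, Lapidoth, and Samorodnitsky~\cite{BLS14} related it to Sperner capacity. No single-letter formula is known even for memoryless channels. For the deletion channel we know of no upper bound on $\Ceo(d)$ other than the bounds on $C(d)$, such as those of Rahmati and Duman~\cite{RD15} and Papailiopoulos~\cite{Pap26}, and these are necessarily at least linear in $p$.

Subsequence containment also underlies coding for worst-case deletions, both for unique decoding~\cite{Ham26} and for list decoding~\cite{CDR26}. In those problems no positive rate is possible when more than half of the bits are deleted, so they give no information in our regime. Guruswami and Li~\cite{GL20} obtained positive rates against any fraction $d<1$ of oblivious deletions.

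We determine the behaviour of $\Ceo$ and $\Ced$ as $d\to1$, including the constant. In nats per channel use,
\begin{equation}
\label{eq:main}
\lim_{d\to1}\frac{\Ceo(d)}{(1-d)^2}=\lim_{d\to1}\frac{\Ced(d)}{(1-d)^2}=1.
\end{equation}
The paper has three main parts.
\begin{enumerate}
\item \emph{Upper bound.}
We map the deletion patterns of any word injectively into a small set of labels that does not depend on the word (Lemma~\ref{lem:label}). Counting labels gives the strong converse
\[
\Ced(d)\le(1+p)\ln(1+p)+(1-p)\ln(1-p)
\]
for every $d$ (Theorem~\ref{thm:upper}). The right-hand side is $p^2+O(p^4)$, and it is smaller than $C(d)$ for $d\ge0.92$.
\item \emph{Lower bound.}
We give an achievable rate for inputs whose run lengths are independent and take two values (Theorem~\ref{thm:lower}). When the two values have ratio about $1/p$, this rate matches the upper bound to first order (Theorem~\ref{thm:main}).
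\item \emph{Explicit codes.}
We reduce erasures-only decoding to the correction of a few insertions and deletions over a large alphabet (Lemma~\ref{lem:gaps}). This gives efficient codes of rate $(1-o(1))p^2$ (Theorem~\ref{thm:explicit}). It also extends~\eqref{eq:main} to survival probabilities that vanish with the blocklength (Theorem~\ref{thm:vanish}).
\end{enumerate}

Section~\ref{sec:model} defines the decoders and proves two elementary lemmas. Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:explicit} contain the three parts above. Section~\ref{sec:compare} compares the bounds with earlier ones, Section~\ref{sec:discussion} treats larger alphabets and open problems, and Section~\ref{sec:conclusion} concludes.

\section{Model and Subsequence Decoding}
\label{sec:model}

The main symbols are listed in Table~\ref{tab:notation}. Logarithms are natural, rates are in nats unless stated otherwise, and $0<d<1$. We write $h$ for the binary entropy function and
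\[
D(x\|\beta)=x\ln\frac x\beta+(1-x)\ln\frac{1-x}{1-\beta}.
\]
We write $y\preceq x$ if $y$ is a subsequence of $x$, and $x_I$ for the subsequence of $x$ at the set of positions $I$. A \emph{run} is a maximal block of equal consecutive symbols. The edit distance $\ED(u,v)$ is the least number of insertions and deletions that turn $u$ into $v$. It equals $|u|+|v|$ minus twice the length of a longest common subsequence.

\begin{table}[!t]
\caption{Main notation}
\label{tab:notation}
\centering
\footnotesize
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$d$, $p=1-d$ & deletion and survival probabilities\\
$r(y)$ & number of runs of $y$\\
$\cL(y)$ & codewords that contain $y$ as a subsequence\\
$\Ceo$, $\Ced$ & erasures-only and edit distance capacities\\
$\psi$ & upper bound function, see~\eqref{eq:psi}\\
$N$ & number of runs of a codeword\\
$a$, $b$ & lengths of short and long runs\\
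$\beta$ & probability of a long run\\
$\mu$, $\delta$, $\alpha$ & run statistics, see~\eqref{eq:stats}\\
$Q$, $K$ & alphabet size and length of the outer code\\
\bottomrule
\end{tabular}
\end{table}

We use three standard Chernoff bounds~\cite{MU17}. For $x\ge\beta$ and $a\le bp$,
\begin{align}
\Pr[\Bin(n,\beta)\ge xn]&\le e^{-nD(x\|\beta)},\label{eq:ch1}\\
\Pr[\Bin(b,p)\le a]&\le e^{-(bp-a)^2/(2bp)}.\label{eq:ch2}
\end{align}
If $Z$ is a sum of independent variables with values in $[0,B]$ and the mean of $Z$ is at most $z$, then
\begin{equation}
\label{eq:ch3}
\Pr[Z\ge2z]\le e^{-z/(3B)}.
\end{equation}

\subsection{The two decoders}

A code is a set $\cC\subseteq\{0,1\}^n$. The input $X$ is uniform on $\cC$. The output is $Y=X_I$, where $I$ contains each position independently with probability $p$. Let
\[
\cL(y)=\{x\in\cC:y\preceq x\}.
\]
The output $y$ has positive probability under the input $x$ exactly when $y\preceq x$. A decoder that never outputs a wrong codeword can therefore output $x$ only if $\cL(y)=\{x\}$.

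Every $x\in\{0,1\}^n$ satisfies $\ED(x,y)\ge n-|y|$, with equality exactly when $y\preceq x$. The same is true if substitutions are allowed at unit cost. Since $X\in\cL(Y)$, the list $\cL(Y)$ is the set of codewords nearest to $Y$.

\begin{definition}[Capacities]
\label{def:cap}
The \emph{subsequence decoder} succeeds if $\cL(Y)=\{X\}$. The \emph{minimum edit distance decoder} outputs the first element of $\cL(Y)$ in a linear order on $\cC$ that is chosen before transmission. The capacities $\Ceo(d)$ and $\Ced(d)$ are the suprema of the rates $R$ for which codes with at least $e^{nR}$ words make the respective success probability tend to one as $n\to\infty$.
\end{definition}

The order may be random. In particular, a uniformly random order gives a uniform choice among the nearest codewords. Some restriction on ties is needed, since an arbitrary rule for breaking them would include maximum likelihood decoding.

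\subsection{Surviving runs and random codes}

The next two lemmas hold over every finite alphabet.

\begin{lemma}[Surviving runs]
\label{lem:runs}
Let $x$ have $N$ runs, and let $y$ be obtained from $x$ by deletions that remove exactly $V$ runs entirely.
\begin{enumerate}
\item $r(y)\ge N-2V$.
\item Let $j<N$ be such that run $j$ keeps more than $a$ symbols and run $j+1$ keeps at least one. Then the last survivor of run $j$ ends a run of $y$ that is longer than $a$ and is not the last run of $y$. Different $j$ give different runs of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If runs $j$ and $j+1$ both keep a symbol, then the last survivor of run $j$ and the first survivor of run $j+1$ are adjacent in $y$ and differ. This proves Part~2. There are at least $N-1-2V$ such indices $j$, which proves Part~1 for nonempty $y$. If $y$ is empty, then $V=N$.
\end{proof}

\begin{lemma}[Random coding]
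\label{lem:random}
Let $P_n$ be laws on words of length $n$, and let $\cT_n$ be sets of words. Suppose that $\Pr[Y\in\cT_n]\to1$ when the input has law $P_n$, and that
\[
P_n\{x:y\preceq x\}\le e^{-nR+o(n)}
\]
uniformly over $y\in\cT_n$. Then $\Ceo(d)\ge R$.
\end{lemma}

\begin{proof}
Fix $0<R'<R$ and draw $M=2\lceil e^{nR'}\rceil$ independent words from $P_n$. The probability that the output of word $i$ is contained in a word with another index is at most
\[
\epsilon_n=\Pr[Y\notin\cT_n]+Me^{-nR+o(n)},
\]
and $\epsilon_n\to0$. Fix a draw for which the average of this probability over $i$ is at most $\epsilon_n$. For at least $M/2$ indices the probability is at most $2\epsilon_n$. Once $2\epsilon_n<1$, the words with these indices are distinct, and they form the required code.
\end{proof}

\section{The Upper Bound}
\label{sec:upper}

Suppose that $y\preceq S\preceq x$. If $x$ is the only codeword that contains $y$, then it is also the only codeword that contains $S$. We therefore look for intermediate words $S$ that can be described using few possibilities beyond those needed for the deletion pattern itself. The resulting double count is in the spirit of Lubell's proof of Sperner's theorem~\cite{Lub66}.

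\subsection{Labels for deletion patterns}

\begin{definition}[Labels]
\label{def:label}
Let $1\le m\le n$. An \emph{$(n,m)$-label} is a triple $\lambda=(c,r,z)$, where $c\in\{0,1\}$, $1\le r\le m$, and $z$ is a binary string of length $n+m$ that has exactly $m$ ones and ends in $0$. There are unique integers $\theta_1,\dots,\theta_r\ge1$ such that $z$ begins with
\[
0^{\theta_1-1}1\,0^{\theta_2-1}1\cdots0^{\theta_r-1}1.
\]
The \emph{word of the label} is $S(\lambda)=c_1^{\theta_1}\cdots c_r^{\theta_r}$, where $c_1=c$ and the symbols $c_t$ alternate.
\end{definition}

The number of $(n,m)$-labels is $2m\binom{n+m-1}{m}$. Neither the labels nor their words depend on a codeword.

\begin{lemma}[Labelling]
\label{lem:label}
For every $x\in\{0,1\}^n$ there is an injective map $I\mapsto\lambda_x(I)$ from the $m$-subsets of $\{1,\dots,n\}$ to the $(n,m)$-labels such that
\begin{equation}
\label{eq:sandwich}
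x_I\preceq S(\lambda_x(I))\preceq x.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the intermediate word.}
Write $x_I=c_1^{k_1}\cdots c_r^{k_r}$ with alternating symbols $c_t$ and all $k_t\ge1$. Let $I_t\subseteq I$ be the positions that form run $t$, let $\pi_t=\min I_t$, and put $\pi_{r+1}=n+1$. The set
\[
W_t=\{i:\pi_t\le i<\pi_{t+1},\ x_i=c_t\}
\]
contains $I_t$. Let $\sigma_t$ be the $k_t$-th smallest element of $W_t$, and put $\sigma_0=0$. Then
\[
\sigma_{t-1}<\pi_t\le\sigma_t<\pi_{t+1}.
\]
Define
\begin{align*}
\theta_t&=|\{i:\sigma_{t-1}<i\le\sigma_t,\ x_i=c_t\}|,\\
e_t&=|\{i:\sigma_t<i<\pi_{t+1},\ x_i=c_t\}|=|W_t|-k_t.
\end{align*}
The first $k_t$ elements of $W_t$ are counted by $\theta_t$, so $\theta_t\ge k_t$. The intervals $(\sigma_{t-1},\sigma_t]$ are disjoint and increasing. Hence
\[
x_I\preceq c_1^{\theta_1}\cdots c_r^{\theta_r}\preceq x.
\]

\emph{Step 2: the label.}
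Go through $W_t\setminus\{\pi_t\}$ in decreasing order, and write $1$ for each position in $I_t$ and $0$ for each other position. The resulting string $w_t$ has $k_t-1$ ones and $e_t$ zeros. Consider the string
\begin{equation}
\label{eq:z}
0^{\theta_1-1}1\cdots0^{\theta_r-1}1\ \,w_r0\ w_{r-1}0\cdots w_10.
\end{equation}
It has $r+\sum_t(k_t-1)=m$ ones, and its length is $m+\sum_t(\theta_t+e_t)$.

The positions counted by $\theta_t$ lie in $(\sigma_{t-1},\sigma_t]$ and carry the symbol $c_t$. For $t<r$, the positions counted by $e_t$ lie in $(\sigma_t,\sigma_{t+1}]$ and carry the symbol opposite to $c_{t+1}$. The positions counted by $e_r$ lie after $\sigma_r$. No position is counted twice, so $\sum_t(\theta_t+e_t)\le n$.

Pad~\eqref{eq:z} with zeros to a string $z$ of length $n+m$, and set $\lambda_x(I)=(c_1,r,z)$. This is a label, and~\eqref{eq:sandwich} follows from Step~1.

\emph{Step 3: injectivity.}
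We recover $I$ from $x$ and the label. The label gives $r$, all $c_t$, all $\theta_t$, and the place in $z$ where $w_r$ starts. The position $\sigma_t$ is the $\theta_t$-th occurrence of $c_t$ in $x$ after $\sigma_{t-1}$, so all $\sigma_t$ are determined.

Now let $t=r,r-1,\dots,1$, and suppose that $\pi_{t+1}$ and the start of $w_t$ are known. From $\sigma_t$ and $\pi_{t+1}$ we compute $e_t$. The string $w_t$ ends just before the $(e_t+1)$-th zero of $z$ counted from the start of $w_t$. This determines $w_t$, hence $k_t$, and also the start of $w_{t-1}$. Counting occurrences of $c_t$ backwards, with $\sigma_t$ as the first, the $k_t$-th one is $\pi_t$. Thus $W_t$ is known, and $w_t$ gives $I_t$.
\end{proof}

For example, let $x=01001101$ and $I=\{1,4,6,8\}$, so that $x_I=0011$. Then $W_1=\{1,3,4\}$, $W_2=\{6,8\}$, $(\sigma_1,\sigma_2)=(3,8)$, $(\theta_1,\theta_2)=(2,3)$, $w_1=10$, and $w_2=1$. The label has $z=01\,001\,10\,100\,00$, and its word is $00111$.

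\begin{lemma}[Counting]
\label{lem:count}
Let $\cC\subseteq\{0,1\}^n$ be linearly ordered, and let $\ell\ge1$ and $1\le m\le n$. Call a pair $(x,I)$ with $x\in\cC$ and $|I|=m$ \emph{good} if $x$ is among the first $\ell$ elements of $\cL(x_I)$. The number of good pairs is at most $2m\ell\binom{n+m-1}{m}$.
\end{lemma}

\begin{proof}
Suppose that $\ell+1$ good pairs have the same label $\lambda$. By injectivity, their codewords are distinct. Let $(x,I)$ be the pair whose codeword comes last in the order. By~\eqref{eq:sandwich}, each of the other $\ell$ codewords contains $S(\lambda)$, and hence contains $x_I$. So $(x,I)$ is not good, a contradiction. Each label therefore belongs to at most $\ell$ good pairs.
\end{proof}

\subsection{The bound}

For $0\le s<1$ let
\begin{align}
\psi(s)&=(1+s)\ln(1+s)+(1-s)\ln(1-s)\notag\\
&=\sum_{j\ge1}\frac{s^{2j}}{j(2j-1)}.\label{eq:psi}
\end{align}
Thus $s^2\le\psi(s)\le s^2/(1-s^2)$.

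\begin{theorem}[Strong converse]
\label{thm:upper}
Let $\cC\subseteq\{0,1\}^n$ be a linearly ordered code with $M$ words, and let $\ell\ge1$ and $0<s<1$. The probability that $X$ is among the first $\ell$ elements of $\cL(Y)$ is at most
\begin{equation}
\label{eq:finite}
\Pr[\Bin(n,p)>sn]+\frac{2n\ell}{M}\,e^{n\psi(s)}.
\end{equation}
Consequently, for every $0<d<1$,
\begin{equation}
\label{eq:upper}
\Ceo(d)\le\Ced(d)\le\psi(p)=2\ln2-2h(d/2).
\end{equation}
At any rate above $\psi(p)$, the success probability of either decoder tends to zero exponentially in $n$.
\end{theorem}

\begin{proof}
Condition on $|I|=m$, where $m\le sn$. If $m=0$, then $\cL(Y)=\cC$ and the probability in question is at most $\ell/M$. If $m\ge1$, then $(X,I)$ is uniform on $M\binom nm$ pairs. By Lemma~\ref{lem:count}, the probability is at most
\[
\frac{2m\ell}{M}\cdot\frac{\binom{n+m-1}{m}}{\binom nm}
=\frac{2m\ell}{M}\prod_{j=0}^{m-1}\frac{n+j}{n-j}.
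\]
The derivative $\psi'(u)=\ln\frac{1+u}{1-u}$ is nonnegative and increasing. The logarithm of the product is therefore
\[
\sum_{j=0}^{m-1}\psi'(j/n)\le n\psi(m/n)\le n\psi(s).
\]
This proves~\eqref{eq:finite}.

If $R>\psi(p)$, choose $s>p$ with $\psi(s)<R$ and take $\ell=1$. For $M\ge e^{nR}$, both terms of~\eqref{eq:finite} are exponentially small. The bound holds for every order, so it also holds for a random order.
\end{proof}

For any rate $R>\psi(p)$, the bound~\eqref{eq:finite} also shows that $\cL(Y)$ has at least $e^{n(R-\psi(p))-o(n)}$ elements with probability tending to one.

\section{Inputs with Two Run Lengths}
\label{sec:lower}

The subsequence decoder cannot use the fact that a received run is improbably short for a given input run. It can only use the fact that a received run does not fit. We therefore use short runs of length $a$ and long runs whose length $b$ is large enough that more than $a$ of their bits survive. A wrong codeword then spends two extra runs whenever it presents a short run to such a received run. It can afford this only as often as the channel deletes a run entirely.

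Codes with two run lengths were used with a different decoder by Drinea and Mitzenmacher~\cite{DM06}. The analysis by leftmost embeddings follows Diggavi and Grossglauser~\cite{DG06}.

\subsection{Leftmost embeddings}

Fix integers $b>a\ge1$ and $0<\beta<1$. Let $L_1,L_2,\dots$ be independent, equal to $b$ with probability $\beta$ and to $a$ otherwise, and let
\[
X^\infty=0^{L_1}1^{L_2}0^{L_3}\cdots.
\]
The \emph{leftmost embedding} of a word $y$ maps each symbol to the first matching position of $X^\infty$ after the image of the previous symbol. Each of its positions is at most the corresponding position of any other embedding. Let $f(t)$ be the index of the run of $X^\infty$ to which it maps the first symbol of run $t$ of $y$. A run of $y$ is \emph{heavy} if it is longer than $a$.

\begin{lemma}[Cost of heavy runs]
\label{lem:greedy}
Let $y$ have $r\ge1$ runs, and suppose that at least $H$ of its first $r-1$ runs are heavy. Then
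\[
\Pr[f(r)\le N]\le\Pr\bigl[\Bin(H,1-\beta)\le(N-r)/2\bigr].
\]
\end{lemma}

\begin{proof}
The value $f(1)\in\{1,2\}$ depends only on $y$. For $t\ge2$, we have $f(t)=j$ exactly when the embedding of run $t-1$ ends in run $j-1$ of $X^\infty$. This event is determined by $L_1,\dots,L_{j-1}$. Since $f$ is strictly increasing, $L_{f(1)},\dots,L_{f(r)}$ are independent and have the law of $L_1$.

Call $t<r$ a \emph{miss} if run $t$ is heavy and $L_{f(t)}=a$. At a miss, run $t$ does not fit into run $f(t)$ and continues into run $f(t)+2$, so $f(t+1)\ge f(t)+3$. Hence $f(r)$ is at least $r$ plus twice the number of misses. The number of misses among the first $H$ heavy runs has the law $\Bin(H,1-\beta)$.
\end{proof}

\subsection{The bound}

Define
\begin{equation}
\label{eq:stats}
\begin{aligned}
\mu&=(1-\beta)a+\beta b,\\
\delta&=(1-\beta)d^{\,a}+\beta d^{\,b},\\
\alpha&=\beta(1-\delta)\Pr[\Bin(b,p)>a].
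\end{aligned}
\end{equation}
Here $\mu$ is the mean run length and $\delta$ is the probability that a run is deleted entirely. The number $\alpha$ is the probability that a run keeps more than $a$ bits and the next run keeps at least one.

\begin{theorem}[Two-valued run-length bound]
\label{thm:lower}
If $\delta<(1-\beta)\alpha$, then
\begin{equation}
\label{eq:lower}
\Ceo(d)\ge\frac{\alpha}{\mu}\,D\Bigl(1-\frac\delta\alpha\,\Big\|\,\beta\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the input law.}
Fix $0<\gamma<\alpha$ so small that
\[
\xi:=1-\frac{\delta+\gamma}{\alpha-\gamma}>\beta,
\]
and put $N=\lfloor n/(\mu+\gamma)\rfloor$. The event $\mathcal A=\{L_1+\dots+L_N\le n\}$ has probability tending to one. On $\mathcal A$, let $X$ consist of the first $N$ runs of $X^\infty$, with run $N$ extended so that the length is $n$. Let $P_n$ be the law of $X$ given $\mathcal A$.

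\emph{Step 2: typical outputs.}
Put $H=\lceil(\alpha-\gamma)N\rceil$. Let $\cT_n$ be the set of nonempty words that have at least $N-2(\delta+\gamma)N$ runs and at least $H$ heavy runs before the last run. Apply the law of large numbers to the numbers of survivors of the first $N-1$ runs of $X^\infty$, which are independent and identically distributed. With probability tending to one, at most $(\delta+\gamma)N$ runs of $X$ are deleted entirely, and at least $H$ indices $j$ satisfy the condition of Part~2 of Lemma~\ref{lem:runs}. Conditioning on $\mathcal A$ does not change this limit. Lemma~\ref{lem:runs} gives $\Pr[Y\in\cT_n]\to1$.

\emph{Step 3: a wrong codeword.}
Let $y\in\cT_n$ have $r$ runs. An embedding of $y$ in $X$ places the first $r-1$ runs of $y$ in the first $N-1$ runs of $X$, which are also runs of $X^\infty$. Hence $y\preceq X$ implies $f(r)\le N$. Moreover,
\[
(N-r)/2\le(\delta+\gamma)N\le(1-\xi)H.
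\]
Once $\Pr[\mathcal A]\ge1/2$, Lemma~\ref{lem:greedy} and~\eqref{eq:ch1} give
\[
P_n\{x:y\preceq x\}\le2\Pr[\Bin(H,\beta)\ge\xi H]\le2e^{-HD(\xi\|\beta)}.
\]
By Lemma~\ref{lem:random}, $\Ceo(d)\ge(\alpha-\gamma)D(\xi\|\beta)/(\mu+\gamma)$. Let $\gamma\to0$.
\end{proof}

\subsection{The high-deletion limit}

\begin{theorem}[High-deletion asymptotics]
\label{thm:main}
Let $\Lambda=\ln(1/p)$. As $p\to0$,
\[
\Bigl(1-\frac{\ln\Lambda+O(1)}{\Lambda}\Bigr)p^2\le\Ceo(d)\le\Ced(d)\le\frac{p^2}{1-p^2}.
\]
In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound take
\[
a=\Bigl\lceil\frac\Lambda p\Bigr\rceil,\qquad
b=\Bigl\lceil\Bigl(1+\frac1\Lambda\Bigr)\frac ap\Bigr\rceil,\qquad
\beta=p\Lambda,
\]
with $p$ small. Then $\delta\le d^{\,a}\le e^{-pa}\le p$. The function $(x-a)^2/x$ is increasing for $x\ge a$, so~\eqref{eq:ch2} gives
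\[
\Pr[\Bin(b,p)\le a]\le e^{-a/(4\Lambda^2)}\le e^{-1/(4p\Lambda)}.
\]
Hence $\alpha=p\Lambda(1-O(p))$ and $\delta/\alpha\le2/\Lambda$, and the hypothesis of Theorem~\ref{thm:lower} holds. Since $D(x\|\beta)\ge x\ln(1/\beta)-\ln2$,
\begin{align*}
D(1-\delta/\alpha\,\|\,\beta)&\ge(1-2/\Lambda)(\Lambda-\ln\Lambda)-\ln2\\
&\ge\Lambda-\ln\Lambda-3.
\end{align*}
Finally,
\[
\mu\le a+\beta b=\frac{\Lambda^2}{p}\bigl(1+O(1/\Lambda)\bigr).
\]
Substituting these estimates in~\eqref{eq:lower} proves the theorem.
\end{proof}

The constant in~\eqref{eq:main} has a simple reading. A long run occupies about $\Lambda/p^2$ channel uses, and its place among the short runs conveys about $\Lambda$ nats.

\section{Explicit Codes}
\label{sec:explicit}

We now place the long runs according to an outer code. Stretching runs, classifying received runs by a threshold, and using an outer code for insertions and deletions are ideas from the constructions of Guruswami and Li~\cite{GL19} and Con and Shpilka~\cite{CS22}. To exclude undetected errors we need one more ingredient: a bound on the number of outer errors that holds for every deletion pattern and can be computed from the received word alone.

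\subsection{The inner encoder}

Fix integers $Q\ge2$, $K\ge1$, and $b>a\ge1$, and put $N=2(KQ+1)$. For $u\in\{1,\dots,Q\}^K$ let
\[
j_i=1+2(u_1+\dots+u_i),\qquad i=0,\dots,K.
\]
The word $x(u)$ starts with $0$ and has $N$ runs. The runs $j_0,\dots,j_K$, which are runs of zeros, have length $b$ and are called \emph{long}. All other runs have length $a$. Note that $j_K<N$. To reach a prescribed length $n\ge Na+(K+1)(b-a)$, we extend the last run, which is a run of ones.

A \emph{mark} of a word $y$ is a run of zeros longer than $a$. Let $H(y)$ be the number of marks. If two consecutive marks have run indices $t<t'$, we call $[t,t']$ a \emph{gap} and give it the value $\min\{(t'-t)/2,Q\}$. Let $v(y)$ be the sequence of these values, and put
\begin{equation}
\label{eq:gamma}
\Gamma(y)=3\bigl(K+1-H(y)\bigr)+4\bigl(N-r(y)\bigr)+8.
\end{equation}

\begin{lemma}[Certified distance]
\label{lem:gaps}
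If $y\preceq x(u)$, then $\ED(v(y),u)\le\Gamma(y)$.
\end{lemma}

\begin{proof}
Write $H=H(y)$ and $r=r(y)$, so that $r\le N$. If $H=0$, the distance is $K\le\Gamma(y)$. Assume $H\ge1$.

\emph{Step 1: regular runs.}
Fix an embedding of $y$ in $x(u)$. Let $f(t)$ be the index of the run that receives the first symbol of run $t$ of $y$. The differences $f(t+1)-f(t)$ are positive and odd. Call $t$ \emph{regular} if $t<r$ and $f(t+1)=f(t)+1$. Let $E$ be the number of indices that are not regular, including $t=r$. Then
\[
N-1\ge f(r)-f(1)\ge r-1+2(E-1),
\]
so $E\le(N-r)/2+1$. A regular run $t$ lies entirely inside run $f(t)$. In particular, a regular mark lies inside a long run.

\emph{Step 2: clean gaps.}
Call a gap $[t,t']$ \emph{clean} if all its indices are regular. An index lies in at most two gaps, so the number $G$ of clean gaps is at least $H-1-2E$. For a clean gap, $f(t)=j_i$ and $f(t')=j_{i'}$ for some $i<i'$, and
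\[
(t'-t)/2=(j_{i'}-j_i)/2=u_{i+1}+\dots+u_{i'}.
\]
The sets $\{i+1,\dots,i'\}$ of different clean gaps are disjoint and occur in the order of the gaps. If $G_1$ of these sets have one element, then $G_1+2(G-G_1)\le K$. The corresponding gaps give a common subsequence of $v(y)$ and $u$ of length $G_1\ge2G-K$.

\emph{Step 3: the distance.}
Since $v(y)$ has length $H-1$,
\begin{align*}
\ED(v(y),u)&\le(H-1)+K-2(2G-K)\\
&\le3(K+1-H)+8E\le\Gamma(y).\qedhere
\end{align*}
\end{proof}

\subsection{The erasure probability}

A code $\cU$ \emph{corrects $\tau$ edits} if every word is within edit distance $\tau$ of at most one element of $\cU$.

\begin{proposition}[Concatenation]
\label{prop:concat}
Let $0<\eta\le1/200$, $Q\ge2$, $K\ge1/\eta$, and $p\le\min\{\eta^3,\eta/Q\}$. Put $T=\ln(Q/\eta)$. Suppose that $\cU\subseteq\{1,\dots,Q\}^K$ corrects $60\eta K$ edits. Then for every
\begin{equation}
\label{eq:length}
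n\ge(K+1)(1+6\eta)T/p^2
\end{equation}
there is a binary code of length $n$ with $|\cU|$ words and a decoder that never outputs a wrong message and erases with probability at most $e^{-\eta K/2}$. The decoder uses linear time and at most one call to a decoder for $\cU$.
\end{proposition}

\begin{proof}
\emph{Step 1: the code.}
Take $a=\lceil T/p\rceil$ and $b=\lceil(1+\eta)a/p\rceil$. Since $Qp\le\eta$, $p\le\eta$, and $T\ge1$,
\[
2Qa+b\le(1+4\eta)a/p\le(1+6\eta)T/p^2.
\]
Before its last run is extended, $x(u)$ has length at most $(K+1)(2Qa+b)$. By~\eqref{eq:length}, the words $x(u)$, $u\in\cU$, can be given length $n$.

\emph{Step 2: the decoder.}
If $\Gamma(Y)>60\eta K$, declare an erasure. Otherwise, apply the decoder of $\cU$ to $v(Y)$. In the second case Lemma~\ref{lem:gaps} shows that the result is the transmitted $u$, whatever the deletion pattern.

\emph{Step 3: erasures.}
Let $V$ be the number of runs deleted entirely, and let $F$ be the number of long runs with at most $a$ survivors. By Lemma~\ref{lem:runs}, $r(Y)\ge N-2V$ and $H(Y)\ge K+1-F-V$. Hence
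\[
\Gamma(Y)\le3F+11V+8.
\]
A run is deleted entirely with probability at most $d^{\,a}\le\eta/Q$. By~\eqref{eq:ch2} and $a\ge T/\eta^3$, a long run contributes to $F$ with probability at most $e^{-\eta^2a/4}\le e^{-T}\le\eta$.

Thus $3F+11V$ is a sum of independent contributions in $[0,14]$, one from each run, and its mean is at most $25\eta(K+1)$. By~\eqref{eq:ch3}, it is smaller than $50\eta(K+1)$ except with probability $e^{-\eta K/2}$. Finally, $50\eta(K+1)+8\le60\eta K$ because $\eta K\ge1$.
\end{proof}

\subsection{The codes}

We use the following result of Haeupler and Shahrasbi~\cite[Thm.~1.1]{HS21}. For all $\delta'\in(0,1)$ and $\epsilon'>0$ there are a finite alphabet $\Sigma$ and an explicit family of codes over $\Sigma$, of lengths $K'\to\infty$, with more than $|\Sigma|^{(1-\delta'-\epsilon')K'}$ words. These codes are encoded in linear time and decoded from $\delta'K'$ edits in quadratic time.

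\begin{theorem}[Explicit codes]
\label{thm:explicit}
For every $\epsilon>0$ there is $p_0>0$ such that, for each fixed $p\le p_0$, there is an explicit family of binary codes of lengths $n\to\infty$ and rate at least $(1-\epsilon)p^2$ with the following properties. Encoding takes time $O(n)$ and decoding takes time $O(n^2)$. The decoder never outputs a wrong message, and it erases with probability $e^{-\Omega(n)}$.
\end{theorem}

\begin{proof}
Let $\eta\le1/200$, and take the codes above with $\delta'=61\eta$ and $\epsilon'=\eta$. Fix an integer $g\ge1$. Pad each codeword with fewer than $g$ copies of a fixed symbol and group its symbols into blocks of $g$. This gives a code $\cU$ of length $K=\lceil K'/g\rceil$ over an alphabet of size $Q=|\Sigma|^g$.

One edit of a block amounts to $g$ edits over $\Sigma$. Thus $60\eta K$ block edits and the padding together amount to at most $60\eta K'+2g$ edits, which is at most $61\eta K'$ for large $K'$. So $\cU$ corrects $60\eta K$ edits in quadratic time. Also, $\ln|\cU|\ge(1-62\eta)(K-1)\ln Q$.

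Apply Proposition~\ref{prop:concat} with the least admissible $n$. As $K\to\infty$, the lower limit of the rate is at least
\[
\frac{(1-62\eta)\ln Q}{(1+6\eta)\ln(Q/\eta)}\,p^2.
\]
Choose first $\eta$ and then $g$ so that the coefficient exceeds $1-\epsilon$, and put $p_0=\min\{\eta^3,\eta/Q\}$.
\end{proof}

The bounds~\eqref{eq:finite} and~\eqref{eq:length} are nonasymptotic, so they also apply when $p$ depends on $n$. Let $M(n,p,\epsilon)$ be the largest size of a code of length $n$ on which the subsequence decoder erases with probability at most $\epsilon$.

\begin{theorem}[Vanishing survival probability]
\label{thm:vanish}
If $p_n\to0$ and $np_n^2/\ln n\to\infty$, then for every $0<\epsilon<1$,
\[
\ln M(n,p_n,\epsilon)=(1+o(1))\,np_n^2.
\]
\end{theorem}

\begin{proof}
For the upper bound, fix $\gamma>0$ and use~\eqref{eq:finite} with $\ell=1$ and $s=(1+\gamma)p_n$. The first term tends to zero because $np_n\to\infty$. Hence
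\[
\ln M(n,p_n,\epsilon)\le n\psi\bigl((1+\gamma)p_n\bigr)+O(\ln n).
\]
Divide by $np_n^2$, let $n\to\infty$, and then let $\gamma\to0$.

For the lower bound, fix $\eta$ and $Q$, and let $K$ be the largest integer that satisfies~\eqref{eq:length}. Then $K\to\infty$. Put $k=\lfloor60\eta K\rfloor$. Two words of length $K$ that are within $60\eta K$ edits of the same word have a common subsequence of length $K-k$. A given word has such a common subsequence with at most $\binom Kk^2Q^k\le4^KQ^k$ words. Greedy selection therefore gives a code $\cU$ that corrects $60\eta K$ edits and has
\[
\ln|\cU|\ge K\bigl((1-60\eta)\ln Q-\ln4\bigr).
\]
The subsequence decoder erases no more often than the decoder of Proposition~\ref{prop:concat}. Hence
\[
\liminf_{n\to\infty}\frac{\ln M(n,p_n,\epsilon)}{np_n^2}\ge\frac{(1-60\eta)\ln Q-\ln4}{(1+6\eta)\ln(Q/\eta)}.
\]
Let $Q\to\infty$ and then $\eta\to0$.
\end{proof}

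\section{Comparison with Published Bounds}
\label{sec:compare}

\subsection{Markov codebooks}

The bound of Diggavi and Grossglauser~\cite{DG06}, also reproduced in~\cite[Sec.~3]{CR21}, can be written as follows. For a flip probability $0<f<1$ and $\gamma>0$, put
\begin{gather*}
\phi=\frac{f}{p+2df},\qquad A=\frac{f}{e^\gamma-1+f},\\
B=e^{-\gamma}(1-f+fA).
\end{gather*}
Then $\Ceo(d)\ge\RDG(d)=\sup_{f,\gamma}G(f,\gamma)$, where
\[
G(f,\gamma)=-p\ln\bigl(\phi A+(1-\phi)B\bigr)-\gamma.
\]

\begin{proposition}[Size of the Markov bound]
\label{prop:dg}
If $d\ge0.9$, then $\RDG(d)\le7p^4$.
\end{proposition}

\begin{proof}
The numbers $A$ and $B$ are the Laplace transforms at $\gamma$ of positive random variables with means $1/f$ and $2$. By Jensen's inequality,
\[
G\le\gamma\Bigl(\frac{p}{p+2df}+2p-1\Bigr).
\]
So $G>0$ requires $f<p^2/(d(1-2p))<1.4p^2$, which we now assume.

Let $w=1-A$ and $z=\phi+f$. Then $z\le f(1+p)/p\le1.54p$ and $\phi A+(1-\phi)B\ge e^{-\gamma}(1-zw)$. Therefore
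\[
G\le-d\gamma+\frac{pzw}{1-z}.
\]
With $s=1-e^{-\gamma}\le\gamma$ we have
\[
w=\frac{s}{s(1-f)+f}\le\frac{\gamma}{(1-f)(\gamma+f)}.
\]
Put $v=\gamma/f$ and $\kappa=(1+p)/((1-1.54p)(1-f))$, so that $1\le\kappa\le1+3.3p$. Then
\[
G\le f\Bigl(\frac{\kappa v}{1+v}-dv\Bigr)\le f\bigl(\sqrt\kappa-\sqrt d\,\bigr)^2.
\]
Since $\sqrt\kappa\le1+1.65p$ and $\sqrt d\ge1-0.55p$, this is at most $1.4\cdot2.2^2p^4<7p^4$.
\end{proof}

\subsection{Values of the bounds}

Rubinstein and Con~\cite{RC23} proved that $C(d)\ge0.1221p$ bits, which exceeds $0.0846p$ nats. For $p\le0.08$ we have $\psi(p)\le p^2/(1-p^2)<0.081p$. Hence
\[
\Ceo(d)\le\Ced(d)<C(d)\qquad\text{for }d\ge0.92,
\]
and $\Ced(d)/C(d)\to0$ as $d\to1$.

Table~\ref{tab:values} lists the bounds at three deletion probabilities. The parameters in Theorem~\ref{thm:lower} were not optimized, and the binomial tail in~\eqref{eq:stats} was bounded by~\eqref{eq:ch2}.
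\begin{itemize}
\item For $d=0.9$ we use $(a,b,\beta)=(38,600,0.06)$, and for $d=0.99$ we use $(400,46000,0.06)$. In both cases $\alpha>0.0578$ and $\delta/\alpha<0.3$, and $D(0.7\|0.06)>1.377$. The mean run lengths are $71.72$ and $3136$.
\item For $d=0.999$ we use $(6000,\,6.25\times10^6,\,0.015)$. Here $\alpha>0.0148$, $\delta/\alpha<0.165$, $D(0.835\|0.015)>3.06$, and $\mu=99660$.
\end{itemize}

\begin{table}[!t]
\caption{Bounds in nats per channel use. The first two rows are lower bounds on $\Ceo(d)$, the third is an upper bound on $\Ced(d)$, and the last is a lower bound on $C(d)$.}
\label{tab:values}
\centering
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{@{}lccc@{}}
\toprule
& $d=0.9$ & $d=0.99$ & $d=0.999$\\
\midrule
$\RDG(d)$~\cite{DG06} & $\le7\times10^{-4}$ & $\le7\times10^{-8}$ & $\le7\times10^{-12}$\\
Theorem~\ref{thm:lower} & $1.1\times10^{-3}$ & $2.5\times10^{-5}$ & $4.5\times10^{-7}$\\
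Theorem~\ref{thm:upper} & $1.002\times10^{-2}$ & $1.001\times10^{-4}$ & $1.001\times10^{-6}$\\
Shannon~\cite{RC23} & $8.46\times10^{-3}$ & $8.46\times10^{-4}$ & $8.46\times10^{-5}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and Open Problems}
\label{sec:discussion}

\subsection{Larger alphabets}

In a binary word, the first symbol determines the symbols of all runs. This is why a label needs only one bit to specify them. With three or more symbols, the sequence of run symbols carries information, and the order of the capacity changes.

\begin{proposition}[Nonbinary alphabets]
\label{prop:qary}
For every $q\ge3$ and $0<d<1$, the erasures-only capacity of the $q$-ary deletion channel lies between $p/10$ and $p\ln q$.
\end{proposition}

\begin{proof}
Revealing the deleted positions gives an erasure channel, which proves the upper bound.

For the lower bound put $a=\lceil4/p\rceil\le5/p$ and $N=\lfloor n/a\rfloor$. Choose $u_1,\dots,u_N$ uniformly among the sequences with no two equal neighbours. Repeat each symbol $a$ times, and extend the last run to reach length $n$. Since $d^{\,a}\le e^{-4}<0.02$, Lemma~\ref{lem:runs} shows that the output has at least $0.96N$ runs with probability tending to one.

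Fix a word $y$ with that many runs. If $y$ is contained in the random codeword, then the sequence of run symbols of $y$ is a subsequence of $u$. In the leftmost embedding of that sequence, each $u_i$ equals the awaited symbol with conditional probability at most $1/(q-1)\le1/2$. By~\eqref{eq:ch1}, containment has probability at most
\[
\Pr[\Bin(N,\tfrac12)\ge0.96N]\le e^{-0.52N}.
\]
Lemma~\ref{lem:random} gives the rate $0.52/a\ge p/10$.
\end{proof}

\subsection{Fixed deletion probability}

The results here do not determine $\Ceo(d)$ at any fixed $d$, and they give no new bound on $C(d)$. The convergence proved in Theorem~\ref{thm:main} is slow, as Table~\ref{tab:values} illustrates. We leave the following questions open.
\begin{enumerate}
\item Is the relative correction of order $\ln\Lambda/\Lambda$ in Theorem~\ref{thm:main} necessary?
\item Is $\Ceo(d)<C(d)$ for every $0<d<1$?
\item What is the leading constant in Proposition~\ref{prop:qary} as $d\to1$?
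\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}

The erasures-only capacity of the binary deletion channel is asymptotic to $(1-d)^2$ nats as $d\to1$, and so is the best rate of minimum edit distance decoding. The converse comes from an injective labelling of deletion patterns and has a closed form at every $d$. Inputs with two run lengths approach it, and so do explicit codes with a quadratic-time decoder. At high deletion probability, a reliable code whose rate is a constant fraction of the Shannon capacity must therefore leave exponentially many codewords consistent with the received word, and its decoder must accept a positive probability of undetected error.

\end{document}
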